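\documentclass[12pt]{article}
\usepackage[a4paper,total={6.5in,9.5in}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\jp}[1]{\langle #1\rangle}

\title{Local density of solutions of fractional equations\\
with prescribed support and optimal cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider arbitrary sums and products of classical derivatives, fractional
Laplacians and fractional time derivatives, of any orders and in any
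directions, with constant real coefficients. We prove that, on every bounded
open set, any function can be smoothly approximated by solutions supported in
any prescribed neighborhood of the closure of that set, if and only if the
(nonzero) symbol is not a polynomial and does not vanish on an open set. No
ellipticity or well-posedness is assumed, and any smooth right hand side is
allowed.

We also find the size of the approximating solutions. An error $\epsilon$ in
$C^\ell$, for a target in $C^{\ell+\sigma}$, is attained by solutions of size
$\exp(C\epsilon^{-1/\sigma})$, and this is optimal up to the value of $C$.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

This paper deals with the approximation of arbitrary functions by solutions of
linear equations containing fractional derivatives in space or in time. Within
a large class, we determine which equations have this property, how much room
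the approximating solutions need, and how large they must be.\medskip

Fractional Laplacians describe diffusion with long jumps, and Caputo derivatives
describe evolutions with memory. In both cases the equation in a domain feels
the values of the solution outside it, and this makes the solutions very
flexible. Dipierro, Savin and Valdinoci discovered in~\cite{DSV17} that
$s$-harmonic functions are locally dense in $C^\ell$. Related results were then
obtained for other powers of the Laplacian~\cite{Kr}, for Caputo
derivatives~\cite{Bu,CDV2}, and for sums of local and nonlocal
operators~\cite{DSV19}.

Our starting point is the theorem of Carbotti, Dipierro and
Valdinoci~\cite[Theorem~1.1]{CDV}. It concerns the operator
\begin{equation}\label{CDVop}
\Lambda_a=\sum_k\mathfrak a_k\,\partial_{x_k}^{r_k}
+\sum_j\mathfrak b_j\,(-\Delta)^{s_j}_{y_j}
+\sum_h\mathfrak c_h\,D^{\alpha_h}_{t_h,a_h},
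\end{equation}
in which each term acts on its own group of variables of
$z=(x,y,t)\in\R^N$, the coefficients are real, $s_j,\alpha_h>0$, and
$D^{\alpha_h}_{t_h,a_h}$ is the Caputo derivative with initial point $a_h$.
Suppose that
\begin{equation}\label{CDVhyp}
\text{$\mathfrak b_j\ne0$ and $s_j\notin\N$ for some $j$,\quad or\quad
$\mathfrak c_h\ne0$ and $\alpha_h\notin\N$ for some $h$.}
\end{equation}
Their theorem gives, for each $f\in C^\ell(\overline{B_1})$ and $\epsilon>0$, a
radius $R$, initial points $a_h$, and a continuous function $u$ vanishing
outside $B_R$, such that $\Lambda_au=0$ in $B_1$ and
$\|u-f\|_{C^\ell(B_1)}<\epsilon$. The proof uses a blow-up. Thus the radius and
the initial points, and with them the operator itself, depend on $f$ and
$\epsilon$, and no bound on $u$ is given.\medskip

A second approach, by duality with unique continuation, was introduced by Ghosh,
Salo and Uhlmann~\cite{GSU}. It allows one to prescribe the location of the
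exterior data, but it starts from a well-posed exterior value problem. It has
been applied to directionally antilocal operators~\cite{CGR} and to sums of
fractional powers of an elliptic or parabolic operator~\cite{FL,LLY,LL}; see
also~\cite{BS} for unique continuation for L\'evy operators. Bounds of the form
$\exp(C\epsilon^{-\mu})$ for the size of the approximating solution, with an
unspecified exponent $\mu$, were proved by R\"uland and Salo for the fractional
Schr\"odinger and heat equations~\cite{RS1,RS2}, and by Garc\'ia-Ferrero and
R\"uland for $\sum_j(-\partial_j^2)^s+q$ on a cube~\cite{GR}. An exponential
lower bound for the fractional Laplacian is given in~\cite{RS3}. For the related
problem of inverting the truncated Hilbert transform an explicit exponent is
known, see~\cite[Theorem~1.2]{GR} and the references there.\medskip

We now describe our setting. We write
$\widehat u(\xi)=\int e^{-iz\cdot\xi}u(z)\,dz$, and $m(D)$ is the Fourier
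multiplier with symbol $m$. Our building blocks are the principal powers $q^s$,
with $s\ge0$, of the nonzero polynomials
\begin{equation}\label{q}
q(\xi)=c+i\,b\cdot\xi+A\xi\cdot\xi,
\end{equation}
where $c\ge0$, $b\in\R^N$, and $A$ is a real symmetric positive semidefinite
matrix. We denote by $\mathcal A$ the algebra of all operators $\Lambda=m(D)$
such that
\begin{equation}\label{m}
\text{$m$ is a finite real linear combination of finite products
$q_1^{s_1}\cdots q_k^{s_k}$.}
\end{equation}
We denote by $\mathcal A_0$ the subalgebra obtained by using only the
homogeneous polynomials $q=i\,b\cdot\xi$ and $q=A\xi\cdot\xi$.

So $\mathcal A_0$ contains all polynomials in the classical derivatives, the
fractional derivatives in arbitrary directions, and the fractional Laplacians on
arbitrary, possibly overlapping, subspaces. The algebra $\mathcal A$ also
contains $(1-\Delta)^s$, $(\partial_t-\Delta)^s$ and $(1+\partial_t)^\alpha$.
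Our first result identifies the operators with the density property.

\begin{theorem}\label{T1}
Let $\Lambda=m(D)\in\mathcal A$, with $m\not\equiv0$. The following are
equivalent.
\begin{itemize}
\item[(i)] The symbol $m$ is not a polynomial, and it does not vanish
identically on any nonempty open set.
\item[(ii)] For all bounded open sets $\Omega\Subset W\subset\R^N$ and all
$\ell\in\N$, $f\in C^\ell(\R^N)$, $g\in C^\infty(\R^N)$ and $\epsilon>0$, there
exists $u\in C_0^\infty(W)$ such that
\[
\Lambda u=g\ \text{ in }\Omega\qquad\text{and}\qquad
\|u-f\|_{C^\ell(\Omega)}<\epsilon.
\]
\item[(iii)] Statement {\rm(ii)} holds for $g=0$.
\end{itemize}
\end{theorem}

Nonlocality alone is therefore not enough. For instance,
$(-\partial_1^2)^{1/2}(-\partial_2^2)^{1/2}+\partial_1\partial_2$ does not
satisfy (iii). Our second result gives the cost of the approximation.

\begin{theorem}\label{T2}
Let $\Lambda\in\mathcal A_0$ satisfy {\rm(i)}. Let $\Omega\Subset W$ be nonempty
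bounded open sets, $\ell\in\N$ and $\sigma>0$. There are positive constants $c$,
$C$, $C_0,C_1,\dots$ such that the following holds for all small $\epsilon>0$.
\begin{itemize}
\item[(a)] For every $f$ with $\|f\|_{C^{\ell+\sigma}(\R^N)}\le1$ there exists
$u\in C_0^\infty(W)$ such that
\begin{equation}\label{approx}
\Lambda u=0\ \text{ in }\Omega,\qquad\|u-f\|_{C^\ell(\Omega)}\le\epsilon,
\end{equation}
and $\|u\|_{C^k(\R^N)}\le C_k\exp(C\epsilon^{-1/\sigma})$ for all $k\in\N$.
\item[(b)] There exists a smooth $f$ with $\|f\|_{C^{\ell+\sigma}(\R^N)}\le1$
such that every $u\in C_0^\infty(\R^N)$ satisfying~\eqref{approx} has
$\|u\|_{L^1(\R^N)}\ge\exp(c\,\epsilon^{-1/\sigma})$.
\end{itemize}
\end{theorem}

The support is not restricted in (b). Hence confining the solution to a thin
neighborhood of $\overline\Omega$ changes only the constants. For the operator
in~\eqref{CDVop} we obtain the following sharp form
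of~\cite[Theorem~1.1]{CDV}.

\begin{corollary}\label{COR}
Assume~\eqref{CDVhyp}. Fix any $R>1$ and any initial points
$a_h\in[-\infty,-1)$. For all $\ell\in\N$, $f\in C^\ell(\overline{B_1})$,
$g\in C^\infty(\overline{B_1})$ and $\epsilon>0$ there exists
$u\in C_0^\infty(B_R)$ with $\Lambda_au=g$ in $B_1$ and
$\|u-f\|_{C^\ell(B_1)}<\epsilon$.

If $g=0$, $\|f\|_{C^{\ell+\sigma}(\overline{B_1})}\le1$ and $\epsilon$ is small,
one can take $\|u\|_{L^\infty(\R^N)}\le\exp(C\epsilon^{-1/\sigma})$. This bound
is optimal up to the value of $C$.
\end{corollary}

The ranges of $R$ and $a_h$ cannot be enlarged. If $R=1$, then $u$ vanishes on
$\partial B_1$. If $N=1$ and $\alpha\in(0,1)$, a smooth function with
$D^\alpha_{t,-1}u=0$ in $(-1,1)$ is constant there, because fractional
integration is injective.

Our results do not contain those of~\cite{GSU,RS1,RS2,GR}, some of which allow
variable coefficients or exterior data in an arbitrary open set. For operators
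acting only in some directions an arbitrary set cannot suffice, see~\cite{CGR}.
Also, Theorem~\ref{T2} is claimed only for $\mathcal A_0$.\medskip

The proofs use duality, as in~\cite{GSU}. The use of the branching of the symbol
comes from~\cite[Lemma~3.5.4]{Is} and~\cite{RS2,GR}, and the division by the
symbol follows the theory of convolution equations of Ehrenpreis~\cite{Eh}. The
main difficulty is that our operators are in general neither elliptic nor
pseudolocal. If $v$ has compact support, then $\Lambda v$ need not be analytic
outside that support. Nevertheless, we show that smallness of (a derivative of)
$\Lambda v$ propagates at a H\"older rate from a thin shell around the support
to any bounded part of the exterior. This is Proposition~\ref{PROP}, and it is
proved by an induction on finite differences.\medskip

The paper is organized in this way. Section~\ref{s:sym} collects the properties
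of the symbols. Section~\ref{s:prop} proves the propagation of smallness, and
Section~\ref{s:piv} turns it into an estimate for Fourier transforms. From this
we derive in Section~\ref{s:solv} an existence theorem, which replaces
well-posedness. Theorem~\ref{T1} is proved in Section~\ref{s:T1}, and
Theorem~\ref{T2} and Corollary~\ref{COR} in Sections~\ref{s:up}
and~\ref{s:low}.

\section{Analytic properties of the symbols}\label{s:sym}

We fix $\Lambda=m(D)\in\mathcal A$ and a representation~\eqref{m}. Since
$m(-\xi)=\overline{m(\xi)}$, the operator is real. We may therefore work with
complex functions and take real parts at the end. The transpose
$\Lambda^t=m(-D)$ satisfies the same hypotheses as $\Lambda$.

We write $\jp\xi=3+|\xi|$ and
$\|u\|_{C^k(E)}=\max_{|\beta|\le k}\sup_E|\partial^\beta u|$, omitting $E$ if
$E=\R^N$. For a compact set $K$ we put $K_\rho=K+\overline{B_\rho}$, and
$\mathcal D(K)$ is the space of smooth functions supported in $K$. Balls in
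$\C^N$ are denoted by $\B_r$. Finally,
\[
S:=\{\tau\in\C:\ |\operatorname{Im}\tau|<\tfrac12|\operatorname{Re}\tau|\}.
\]

\begin{lemma}\label{SECT}
There exist unit vectors $e_1,\dots,e_p\in\R^N$, a number $d\ge0$ and a
holomorphic function $M$ on $S^p$ such that $|M(\tau)|\le C(1+|\tau|)^d$ and
\[
m(\xi)=M(e_1\cdot\xi,\dots,e_p\cdot\xi)\quad\text{in}\quad
\Gamma:=\{\xi\in\R^N:\ e_j\cdot\xi\ne0\text{ for all }j\}.
\]
None of the polynomials $q$ in~\eqref{m} has a zero in $\Gamma$.
\end{lemma}

\begin{proof}
Diagonalizing $A$, we write each $q$ as
$c+i|b|\tau_0+\sum_l\lambda_l\tau_l^2$, where $\lambda_l\ge0$ and each variable
is the scalar product of $\xi$ with a unit vector. Now let these variables range
independently in $S$. According to the sign of $\operatorname{Re}\tau_0$, all
the nonzero summands lie in the open half-plane $\{-\pi/3<\arg<2\pi/3\}$, or all
lie in its conjugate. So the sum avoids $(-\infty,0]$, and its principal powers
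are holomorphic and polynomially bounded. We list all the unit vectors used,
with repetitions, as $e_1,\dots,e_p$.
\end{proof}

In particular, $m$ is real analytic on the components of $\Gamma$, which are
open cones. For $\mu\ge1$ we set
\[
\Gamma_\mu:=\{\xi\in\R^N:\ |e_j\cdot\xi|\ge\mu\text{ for all }j\}.
\]

\begin{lemma}\label{SLOW}
{\rm(a)} If $m$ vanishes on no nonempty open set, then
$\sup_{B_1(\xi)}|m|\ge\jp\xi^{-C}$ for all $\xi\in\R^N$.

{\rm(b)} If $\omega\in\Gamma$ and $m(\omega)\ne0$, then
$|m(t\omega)|\ge|t|^{-C}$ for large real $|t|$, with $C$ depending on $\omega$.
\end{lemma}

\begin{proof}
We use a theorem of Miller~\cite{Mi}. A function of one variable which is
definable in the real field, expanded by the restricted analytic functions and
all real power functions, either vanishes for all large $t$ or is asymptotic to
$c\,t^r$ as $t\to+\infty$, with $c\ne0$ and $r\in\R$.

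The function $|m|$ is definable in this structure, since
$q^s=|q|^se^{is\arg q}$ with $|\arg q|\le\pi/2$. Hence so are
\[
t\mapsto\min_{|\xi|\le t}\ \max_{|\zeta-\xi|\le1}|m(\zeta)|
\qquad\text{and}\qquad t\mapsto|m(t\omega)|=|m(-t\omega)|.
\]
In case (a) the first function is nonincreasing and, by continuity, positive. In
case (b) the second does not vanish for all large $t$, by analyticity on
$(0,+\infty)$. Both claims follow.
\end{proof}

Let $Z\subset\C^N$ be the zero set of the product of the polynomials $q$
in~\eqref{m}. By continuing each $\log q$, the germ of $m$ at a point of
$\Gamma$ can be continued analytically along any path in $\C^N\setminus Z$.

\begin{lemma}\label{BRANCH}
If $m$ is not a polynomial, there are $\xi^0,\xi^1\in\Gamma$ and a path from
$\xi^0$ to $\xi^1$ in $\C^N\setminus Z$ along which the germ of $m$ at $\xi^0$
continues to a germ $\widetilde m$ different from the germ of $m$ at $\xi^1$.
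\end{lemma}

\begin{proof}
Otherwise, since $\C^N\setminus Z$ is connected, $m|_\Gamma$ extends to a
single-valued holomorphic function on $\C^N\setminus Z$. Every branch of $q^s$
has modulus $|q|^s$, so the extension is polynomially bounded. By the theorems
of Riemann and Liouville it is a polynomial. Since $\Gamma$ is dense in $\R^N$,
so is $m$.
\end{proof}

We shall also use two classical estimates for holomorphic functions.

\begin{lemma}\label{HOL}
{\rm(a)} Let $\mathcal O\subset\C^N$ be open and connected, let
$X\subset\mathcal O$ be compact, and let $U\subset\mathcal O$ be a ball of
$\C^N$ or of $\R^N$. There is $\theta\in(0,1)$ such that
$\sup_X|F|\le(\sup_U|F|)^\theta$ for all holomorphic $F$ with $|F|\le1$ in
$\mathcal O$.

{\rm(b)} If $F$ and $G$ are holomorphic and $|F|,|G|\le1$ in $\B_{3r}$, then
\[
\sup_{\B_r}|F|\,\sup_{\B_r}|G|\le\big(\sup_{\B_r}|FG|\big)^{4^{-N}}.
\]
\end{lemma}

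\begin{proof}
(a) The two-constants theorem, applied in one variable at a time, passes from a
real cube to a polydisc. Then one applies the three-circles theorem along
finitely many chains of balls.

(b) For $\zeta\in\B_r$ we have $\B_r\subset\B_{2r}(\zeta)\subset\B_{3r}$. Since
$\log|F|$ is subharmonic and nonpositive,
$\log|F(\zeta)|\le|\B_{2r}|^{-1}\int_{\B_r}\log|F|$. Add the same inequality for
$G$ at any other point of $\B_r$.
\end{proof}

\section{Propagation of smallness outside the support}\label{s:prop}

\subsection{Reduction to an integrable kernel}

Fix an integer $n_0$ with $2n_0\ge d+3$, and put
\[
n:=2pn_0,\qquad P:=\prod_{j=1}^p(1-\partial_{e_j}^2)^{n_0},\qquad
Q:=\prod_{j=1}^p\partial_{e_j},\qquad
M_0(\tau):=M(\tau)\prod_{j=1}^p\frac{i\tau_j}{(1+\tau_j^2)^{n_0}}.
\]
Then $|M_0(\tau)|\le C\prod_j|\tau_j|(1+|\tau_j|)^{-3}$ in $S^p$. Let
$\kappa(t):=(2\pi)^{-p}\int_{\R^p}e^{it\cdot\tau}M_0(\tau)\,d\tau$. If no
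coordinate of $t$ vanishes, we have
\begin{equation}\label{kappa}
|\partial_{t_j}^k\kappa(t)|\le C\,k!\Big(\frac{16}{|t_j|}\Big)^k
\prod_{l=1}^p(1+|t_l|)^{-2}\qquad\text{for all }j\text{ and }k\ge0,
\end{equation}
with $C$ independent of $k$. To see this, move each $\tau_l$ to the contour
$x+\frac i4\operatorname{sgn}(t_l)|x|$, $x\in\R$, on which
$|e^{it_l\tau_l}|=e^{-|t_lx|/4}$ and $|\tau_l|\le2|x|$. Then differentiate under
the integral sign and use
\[
(2|x|)^ke^{-|t_jx|/8}\le k!\Big(\frac{16}{|t_j|}\Big)^k,\qquad
\int_\R\frac{e^{-|t_lx|/8}\,|x|}{(1+|x|)^3}\,dx\le\frac C{(1+|t_l|)^2}.
\]
In particular $\kappa\in L^1(\R^p)$, and $\widehat\kappa=M_0$ at every point off
the coordinate hyperplanes. For continuous $f$ with compact support in $\R^N$ we
define
\begin{equation}\label{T}
Tf(z):=\int_{\R^p}\kappa(t)\,f\Big(z-\sum_jt_je_j\Big)\,dt.
\end{equation}
This function is bounded and integrable. Comparing Fourier transforms on
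$\Gamma$, we find
\begin{equation}\label{TP}
TPv=Q\Lambda v\qquad\text{for all }v\in C_0^\infty(\R^N).
\end{equation}

For an integer $k\ge1$ and $h\in\R$ we introduce the normalized differences
\[
\nabla_j^{k,h}w(z):=2^{-k}\sum_{l=0}^k(-1)^l\binom kl\,w(z-lhe_j).
\]
They commute, and the absolute values of their coefficients add up to $1$. Given
$I\subset\{1,\dots,p\}$ and parameters $(k_j,h_j)_{j\in I}$, we write
$\nabla_I:=\prod_{j\in I}\nabla_j^{k_j,h_j}$. Then $\nabla_ITf$ is given
by~\eqref{T} with $\kappa$ replaced by the kernel $\kappa_I$ obtained by taking
the same differences of $\kappa$ in the variables $t_j$, $j\in I$.

\begin{lemma}\label{TAIL}
If $j\in I$ and $r>2k_j|h_j|$, then
\[
\int_{\{|t_j|\ge r\}}|\kappa_I(t)|\,dt\le C\Big(\frac{16k_j|h_j|}r\Big)^{k_j},
\]
where $C$ does not depend on $r$ or on the parameters.
\end{lemma}

\begin{proof}
The differences in the other variables do not increase the integral, so we may
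take $I=\{j\}$. Then $|\kappa_I(t)|$ is at most $(|h_j|/2)^{k_j}$ times the
supremum of $|\partial_{t_j}^{k_j}\kappa|$ on a segment where the $j$-th
coordinate has modulus at least $|t_j|/2$. Now use~\eqref{kappa} and
$k!\le k^k$.
\end{proof}

\subsection{A H\"older estimate from a thin shell}

\begin{proposition}\label{PROP}
Let $K\subset\R^N$ be compact and $\rho,R>0$. There are $C>0$ and
$\theta\in(0,1)$ such that, for every continuous $f$ supported in $K$ with
$|f|\le1$,
\[
\sup_{B_R\setminus K}|Tf|\le C\eta^\theta,\qquad\text{where}\quad
\eta:=\sup_{K_{3\rho}\setminus K}|Tf|.
\]
\end{proposition}

\begin{proof}
We begin with an extrapolation inequality, valid for any function $u$:
\begin{equation}\label{extra}
|u(z)|\le8^k\Big(\max_{0\le l<k}|\nabla_j^{k,h}u(z-lhe_j)|
+\max_{k\le l<2k}|u(z-lhe_j)|\Big).
\end{equation}
Indeed, let $\pi_1(X)=\sum_{l<k}\binom{k-1+l}lX^l$ be the Taylor polynomial of
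$(1-X)^{-k}$. Then $1=\pi_1(X)(1-X)^k+X^k\pi_2(X)$, with $\deg\pi_2<k$. The
coefficients of $\pi_1$ add up to $\binom{2k-1}k\le4^k$, so the absolute values
of those of $\pi_2$ add up to at most $8^k$. Substituting the translation by
$he_j$ for $X$ gives~\eqref{extra}.

Let $w:=Tf$ outside $K$ and $w:=0$ in $K$, and let $\delta_*:=\rho/(16p)$. We
consider only parameters with $k_j|h_j|\le\delta_*$, and we set
\[
E_I:=\eta+\sum_{j\in I}\Big(\frac{k_j|h_j|}{\delta_*}\Big)^{k_j}.
\]
Both $|w|$ and $E_I$ are bounded by a constant. We claim that for every $I$ and
every $R$ there are $C$ and $\theta$, independent of $f$ and of the parameters,
such that
\begin{equation}\label{claim}
\sup_{B_R}|\nabla_Iw|\le C\,E_I^\theta.
\end{equation}
The case $I=\varnothing$ is the proposition. We prove the claim by descending
induction on the cardinality of $I$.

Put $u:=\nabla_Iw$ and $V:=\operatorname{span}\{e_j:j\notin I\}$. The value
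$u(z)$ involves only values of $w$ within distance $\rho$ of $z$. Hence
\begin{equation}\label{near}
|u|\le\eta\qquad\text{in }K_{2\rho}.
\end{equation}
Next let $z\notin K_\rho+V$. Then $u(z)=\nabla_ITf(z)$. Moreover, if
$z-\sum_jt_je_j\in K$, then $|\sum_{j\in I}t_je_j|>\rho$, and so $|t_j|>\rho/p$
for some $j\in I$. Lemma~\ref{TAIL}, with $r=\rho/p$, gives
\begin{equation}\label{far}
|u|\le CE_I\qquad\text{outside }K_\rho+V.
\end{equation}
If $I=\{1,\dots,p\}$, then $V=\{0\}$, and~\eqref{claim} follows
from~\eqref{near} and~\eqref{far}.

For the inductive step, it remains to bound $u$ in $B_R\cap(K_\rho+V)$. There is
$r_0$, depending only on $K$, $\rho$, $R$ and the vectors $e_j$, such that each
point of this set has the form
\begin{equation}\label{form}
z_0+\sum_{j\notin I}t_je_j,\qquad z_0\in K_\rho,\quad|t_j|\le r_0.
\end{equation}
Choose $R'$ with $K_{\rho+p(r_0+\delta_*)}\subset B_{R'}$. Let $\theta'$ be an
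exponent for which~\eqref{claim} holds in $B_{R'}$ for all the sets
$I\cup\{j\}$ with $j\notin I$, and put $\delta:=16^{-1/\theta'}\delta_*$. Then
\begin{equation}\label{ind}
\sup_{B_{R'}}|\nabla_j^{k,\pm\delta/k}u|\le CE_I^{\theta'}+C\,16^{-k}
\qquad\text{for all }k\ge1\text{ and }j\notin I.
\end{equation}

Suppose that $|u|\le\varepsilon$ on a set
$\Pi=z_0+\sum_{l\notin I}[-r_l,r_l]\,e_l$, where $z_0\in K_\rho$ and
$\delta\le r_l\le r_0+\delta$. Suppose also that $r_j<r_0$ for some
$j\notin I$, and let $\Pi'\subset B_{R'}$ be the set obtained by replacing $r_j$
with $r_j+\delta$. Consider $z=z_0+\sum t_le_l\in\Pi'$ with $\pm t_j>r_j$, and
take $h=\pm\delta/k$. The points $z-lhe_j$ lie in $\Pi'$ for $0\le l<k$, and in
$\Pi$ for $k\le l<2k$. By~\eqref{extra} and~\eqref{ind},
\[
|u(z)|\le C\,8^k\big(\varepsilon+E_I^{\theta'}\big)+C\,2^{-k}
\qquad\text{for all }k\ge1.
\]
If $0<\varepsilon+E_I^{\theta'}\le1$, we choose $k$ with $16^{-k}$ comparable to
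this number. If the number is zero we let $k\to\infty$, and if it exceeds $1$ we
use that $u$ is bounded. In all cases
\[
\sup_{\Pi'}|u|\le C\big(\varepsilon+E_I^{\theta'}\big)^{1/4}.
\]
By~\eqref{near}, we can start with all $r_l=\delta$ and $\varepsilon=\eta$.
After at most $p(1+r_0/\delta)$ steps, all the points~\eqref{form} with the given
$z_0$ are reached. This bound on the number of steps does not depend on $z_0$,
on $f$ or on the parameters, so~\eqref{claim} follows.
\end{proof}

\section{A pivotal estimate for Fourier transforms}\label{s:piv}

Given $\xi\in\Gamma_\mu$ and $k\ge1$, let $\nabla^{k,\xi}$ be the operator
$\nabla_I$ with $I=\{1,\dots,p\}$, $k_j=k$ and $h_j=\pi/(e_j\cdot\xi)$. Its
symbol equals $1$ at $\xi$. Therefore
\begin{equation}\label{one}
|\widehat w(\xi)|\le\|\nabla^{k,\xi}w\|_{L^1(\R^N)}\qquad
\text{for all }w\in L^1(\R^N).
\end{equation}

\begin{lemma}\label{FAR}
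Let $\xi\in\Gamma_\mu$ and $\rho\ge200pk/\mu$. Then $\nabla^{k,\xi}w(z)$
involves only values of $w$ within distance $\rho$ of $z$. If $f$ is continuous
and supported in a compact set $K$, then
\[
\|\nabla^{k,\xi}Tf\|_{L^1(\R^N\setminus K_\rho)}\le Ce^{-k}\|f\|_{L^1(\R^N)}.
\]
\end{lemma}

\begin{proof}
We have $k|h_j|\le\pi k/\mu\le\pi\rho/(200p)$, which gives the first claim. If
$z\notin K_\rho$ and $z-\sum_jt_je_j\in K$, then $|t_j|>\rho/p$ for some $j$.
The second claim follows from Fubini's theorem and Lemma~\ref{TAIL}, because
$16\pi/200<e^{-1}$.
\end{proof}

The next result says that if $\Lambda v=\varphi$ holds approximately \emph{near}
the supports of $v$ and $\varphi$, then we can take Fourier transforms, with an
error that decays at any exponential rate we wish.

\begin{proposition}\label{PIV}
Let $K$ be compact, $\rho>0$ and $L\ge1$. There exists $C_L\ge1$ with the
following property. If $\mu\ge1$ and $v,\varphi\in\mathcal D(K)$ satisfy
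\[
\|v\|_{C^n}\le1\qquad\text{and}\qquad
\|\Lambda v-\varphi\|_{C^n(K_\rho)}\le e^{-C_L\mu},
\]
then $|m\widehat v-\widehat\varphi|\le C_Le^{-L\mu}$ in $\Gamma_\mu$.
\end{proposition}

\begin{proof}
Let $\eta:=\|\Lambda v-\varphi\|_{C^n(K_\rho)}\le1$ and
$w:=Q(\Lambda v-\varphi)$. Then $|w|\le C\eta$ in $K_\rho$, and $w=TPv$ outside
$K$ by~\eqref{TP}. Set $R:=400pL$. Proposition~\ref{PROP} gives
$|w|\le C\eta^\theta$ in $K_{2R}$, with $C$ and $\theta$ depending on $L$.

Let $\xi\in\Gamma_\mu$ and $k:=\lceil L\mu\rceil$, so that $R\ge200pk/\mu$. We
split the integral in~\eqref{one} between $K_R$ and its complement, and use
Lemma~\ref{FAR}. Since the symbol of $Q$ has modulus at least $1$ at $\xi$, we
get
\[
|m(\xi)\widehat v(\xi)-\widehat\varphi(\xi)|\le|\widehat w(\xi)|
\le C\eta^\theta+Ce^{-L\mu}.
\]
It suffices to take $C_L\ge\max\{L/\theta,2C\}$.
\end{proof}

We shall use Proposition~\ref{PIV} twice, with the following terminology. A
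quantity is called \emph{small} if it is bounded by
\begin{equation}\label{small}
C_L\,e^{(C-\theta L)\mu},
\end{equation}
where $C>0$ and $\theta\in(0,1]$ \emph{do not depend on $L$}, and no constant
depends on $\mu$, $\xi$, $v$ or $\varphi$. Consider holomorphic functions on
fixed domains which are bounded by $e^{C\mu}$, with $C$ independent of $L$. By
Lemma~\ref{HOL}(a), for such functions smallness passes from a real or complex
ball to any compact subset of the domain. By Lemma~\ref{HOL}(b), if $F$ and $G$
are defined in $\B_{3r}$, $FG$ is small in $\B_r$ and
$\sup_{\B_r}|G|\ge e^{-C\mu}$, then $F$ is small in $\B_r$. After finitely many
such steps we choose $L=(C+1)/\theta$, and~\eqref{small} becomes a constant
times $e^{-\mu}$.

\section{Solving \texorpdfstring{$\Lambda u=g$}{the equation} with prescribed
support}\label{s:solv}

In this section we assume that $m$ vanishes on no nonempty open set. Given
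$\phi\in C_0^\infty(\R^N)$ with $\int\phi=1$, we write
$\phi_\xi(z):=e^{i\xi\cdot z}\phi(z)$.

\begin{proposition}\label{APR}
Let $K$ be compact and $\rho>0$. There are $C,\nu>0$ and an integer $n_1\ge n$
such that, for all $v\in\mathcal D(K)$ and $\xi\in\R^N$,
\begin{align}
|\widehat v(\xi)|&\le C\jp\xi^\nu\,\|\Lambda v\|_{C^0(K_\rho)},\label{apr1}\\
\|v\|_{C^n}&\le C\,\|\Lambda v\|_{C^{n_1}(K_\rho)}.\label{apr2}
\end{align}
\end{proposition}

\begin{proof}
We first show that, for some $C_*$,
\begin{equation}\label{weak}
|\widehat v(\xi)|\le e^{C_*\mu}\|\Lambda v\|_{C^n(K_\rho)}
+C_*e^{-\mu}\|v\|_{C^n}\qquad\text{whenever }\mu\ge\log\jp\xi.
\end{equation}
Given $L\ge1$, we normalize $v$ by
$\|v\|_{C^n}+e^{C_L\mu}\|\Lambda v\|_{C^n(K_\rho)}=1$. It is enough to prove
that $\widehat v(\xi)$ is small.

Fix $\omega\in\Gamma_{20}$. For each $j$, at most one integer $l$ satisfies
$|e_j\cdot(\xi+l\mu\omega)|<10\mu$. So
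$\xi':=\xi+l\mu\omega\in\Gamma_{10\mu}$ for some $l\in\{0,\dots,p\}$. For
$\zeta\in\B_3$, all the numbers $e_j\cdot(\xi'+\mu\zeta)$ lie in $S$. By
Lemma~\ref{SECT}, the function $G(\zeta):=m(\xi'+\mu\zeta)$ extends
holomorphically to $\B_3$. Since $\mu\ge\log\jp\xi$, we have $|G|\le e^{C\mu}$
there, and $\sup_{\B_1}|G|\ge e^{-C\mu}$ by Lemma~\ref{SLOW}(a).

The entire function $F(\zeta):=\widehat v(\xi'+\mu\zeta)$ is bounded by
$e^{C\mu}$ in $\B_{3+p|\omega|}$, because $|v|\le1$ and $v\in\mathcal D(K)$. By
Proposition~\ref{PIV} with $\varphi=0$, the product $FG$ is small in the real
unit ball, hence in $\B_1$. Therefore $F$ is small in $\B_1$, and hence at
$\zeta=-l\omega$. This proves~\eqref{weak}.

Now we remove the last term of~\eqref{weak}. Take $\phi$ supported in
$B_{\rho/3}$, and let $C_*$ be the constant of~\eqref{weak} for the compact set
$K_{\rho/3}$ and the radius $\rho/3$. Put $\nu:=(C_*+1)n$ and
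$[v]:=\sup_\xi\jp\xi^{-\nu}|\widehat v(\xi)|<\infty$. The Fourier transform of
$v*\phi_\xi$ is $\widehat v(\zeta)\widehat\phi(\zeta-\xi)$, which equals
$\widehat v(\xi)$ at $\zeta=\xi$. Also,
\[
\|v*\phi_\xi\|_{C^n}\le C\jp\xi^{n+\nu}[v],\qquad
\|\Lambda(v*\phi_\xi)\|_{C^n(K_{2\rho/3})}
\le C\jp\xi^n\|\Lambda v\|_{C^0(K_\rho)}.
\]
We apply~\eqref{weak} to $v*\phi_\xi$, with $\mu=\mu_0+n\log\jp\xi$ and
$\mu_0\ge0$. Taking the supremum over $\xi$, we obtain
\[
[v]\le Ce^{C_*\mu_0}\|\Lambda v\|_{C^0(K_\rho)}+Ce^{-\mu_0}[v].
\]
For large $\mu_0$ this gives~\eqref{apr1}. To get~\eqref{apr2},
apply~\eqref{apr1} to $(1-\Delta)^{n_1/2}v$, with $n_1>\nu+n+N$ even, and invert
the Fourier transform.
\end{proof}

By duality we obtain an existence result of Malgrange--Ehrenpreis type.

\begin{proposition}\label{SOLV}
Let $\Omega\Subset W$ be bounded open sets. There is $n_2\in\N$ such that for
every $g\in C^\infty(\R^N)$ there exists $u\in C_0^\infty(W)$ with $\Lambda u=g$
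in $\Omega$ and
\[
\|u\|_{C^\ell}\le C_\ell\,\|g\|_{C^{\ell+n_2}(W)}\qquad\text{for all }\ell\in\N,
\]
where the constants $C_\ell$ do not depend on $g$.
\end{proposition}

\begin{proof}
Let $K:=\overline\Omega$, choose $\rho$ with $K_{3\rho}\subset W$, and take
$\phi$ supported in $B_\rho$. We apply~\eqref{apr1} to $\Lambda^t$ and to the
compact set $K_\rho$. By the Hahn--Banach and Riesz theorems, for each $\xi$
there is a measure $U_\xi$ on $K_{2\rho}$, of total variation at most
$C\jp\xi^\nu$, such that
\[
U_\xi(\Lambda^tv)=\int e^{i\xi\cdot y}v(y)\,dy\qquad
\text{for all }v\in\mathcal D(K_\rho).
\]
Then $u_\xi:=U_\xi*\phi_\xi\in\mathcal D(K_{3\rho})$ and
$\|u_\xi\|_{C^\ell}\le C_\ell\jp\xi^{\nu+\ell}$. For $z\in K$,
\[
\Lambda u_\xi(z)=U_\xi\big(\Lambda^t[\phi_\xi(z-\cdot)]\big)
=\int e^{i\xi\cdot y}\phi_\xi(z-y)\,dy=e^{i\xi\cdot z}.
\]
Take $\chi\in C_0^\infty(W)$ with $\chi=1$ in $K$, and expand
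$\chi g=\sum_\xi g_\xi e^{i\xi\cdot z}$ in a Fourier series on a cube containing
$W$. We have $|g_\xi|\le C_k\jp\xi^{-k}\|g\|_{C^k(W)}$ for every $k$. So
$u:=\sum_\xi g_\xi u_\xi$ converges in $\mathcal D(K_{3\rho})$ and has the
required properties, with any $n_2>\nu+N$.
\end{proof}

\section{Characterization of local density, and proof of
Theorem~\ref{T1}}\label{s:T1}

Clearly (ii) implies (iii). We prove the two other implications.

\subsection{Proof that (i) implies (ii)}

Choose a compact set $K\subset W$ whose interior contains $\overline\Omega$, and
$\rho>0$ with $K_{3\rho}\subset W$. We claim that, for each $k$,
\begin{equation}\label{dense}
\{\Lambda\psi:\psi\in C_0^\infty(W\setminus K)\}
\text{ is dense in $C^\infty(\R^N)$ for the seminorm }\|\cdot\|_{C^k(K)}.
\end{equation}
If not, the Hahn--Banach theorem gives a distribution $v_0\ne0$ supported in $K$
with $\Lambda^tv_0=0$ in $W\setminus K$. Convolving it with a mollifier
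supported in $B_\rho$, we find a nonzero $v\in\mathcal D(K_\rho)$ with
$\Lambda^tv=0$ in $K_{2\rho}\setminus K_\rho$. We use~\eqref{TP} and
Proposition~\ref{PROP} for $\Lambda^t$, with $\eta=0$. They show that
$\varphi:=Q\Lambda^tv$ is supported in $K_\rho$. Thus
\[
m(-\xi)\,\widehat{Qv}(\xi)=\widehat\varphi(\xi)\qquad\text{in }\R^N,
\]
where $\widehat\varphi$ and $\widehat{Qv}\not\equiv0$ are entire. Every analytic
continuation of $m(-\xi)$ then agrees with the meromorphic function
$\widehat\varphi/\widehat{Qv}$. This contradicts Lemma~\ref{BRANCH}, and
proves~\eqref{dense}.

Now take $f_1\in C_0^\infty(W)$ with $\|f-f_1\|_{C^\ell(\Omega)}<\epsilon/2$.
Given $\psi\in C_0^\infty(W\setminus K)$, we apply Proposition~\ref{SOLV} with
the interior of $K$ in place of $W$. We get $u_1\in\mathcal D(K)$ such that
\[
\Lambda u_1=g-\Lambda f_1-\Lambda\psi\ \text{ in }\Omega,\qquad
\|u_1\|_{C^\ell}\le C\|g-\Lambda f_1-\Lambda\psi\|_{C^{\ell+n_2}(K)}.
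\]
By~\eqref{dense}, we can choose $\psi$ so that $\|u_1\|_{C^\ell}<\epsilon/2$.
Since $\psi=0$ in $\Omega$, the function $u:=f_1+\psi+u_1$ is as required.\qed

\subsection{Proof that (iii) implies (i)}

If $m$ is a nonzero polynomial of degree $\ell$, the equation $\Lambda u=0$ in
$\Omega$ passes to limits in $C^\ell(\Omega)$, and (iii) fails.

Suppose now that $m$ vanishes on a nonempty open set. Then it vanishes on a
component $\mathcal C$ of $\Gamma$. Write $z=(z',z_N)$. After a rotation, we may
assume that there is $\gamma>0$ with $(2\gamma z',1)\in\mathcal C$ for all
$|z'|\le1$. Set
\[
H:=\{|z'|\le1,\ z_N=0\},\qquad\mathcal L:=\{0<z_N<\gamma(1-|z'|^2)\}.
\]
Choose a closed ball $K$ and $\rho>0$ with $K_{4\rho}\subset\mathcal L$. Let $W$
be the interior of $H_\rho\cup K$, and let $\Omega\Subset W$ be an open set
containing $H$ and the center of $K$. Let $u\in C_0^\infty(W)$ satisfy
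$\Lambda u=0$ in $\Omega$, and write $u=u_1+u_2$ with
$u_1\in\mathcal D(H_\rho)$ and $u_2\in\mathcal D(K)$. We show that $u_2=0$. Then
$f=1$ cannot be approximated, and (iii) fails.

We use two facts on the analytic wave front set $WF_A$. First, if $w$ is
tempered and $\widehat w=0$ in an open cone, then no direction of that cone
occurs in $WF_A(w)$, see~\cite[Lemma~8.4.17]{Ho}. Second, if the restriction to
$\operatorname{supp}w$ of a real analytic function $\Psi$ has a local extremum
at $z^0$ and $d\Psi(z^0)\ne0$, then $(z^0,\pm d\Psi(z^0))\in WF_A(w)$,
see~\cite[Theorem~8.5.6]{Ho}.

Take $w=\Lambda u$ and $\Psi=z_N+\gamma|z'|^2$, and suppose that
$\operatorname{supp}w$ meets $\mathcal L$. The minimum of $\Psi$ on
$\overline{\mathcal L}\cap\operatorname{supp}w$ is less than $\gamma$, and $w=0$
near $H$. So the minimum is attained at a point of $\mathcal L$. There
$d\Psi\in\mathcal C$, and the two facts contradict each other. Hence
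$\Lambda u=0$ in $\mathcal L$.

Let $\xi\in\Gamma_\mu$ with $\mu$ large, and $k:=\lfloor\rho\mu/(200p)\rfloor$.
By~\eqref{TP}, $\nabla^{k,\xi}TPu_2=-\nabla^{k,\xi}TPu_1$ in $K_\rho$, and
$K_\rho$ does not meet $H_{2\rho}$. Using~\eqref{one}, and Lemma~\ref{FAR} for
both $Pu_1$ and $Pu_2$, we get
\[
|m(\xi)\widehat{u_2}(\xi)|\le\|\nabla^{k,\xi}TPu_2\|_{L^1(\R^N)}\le Ce^{-c\mu}.
\]
Let $\omega\in\Gamma$ with $m(\omega)\ne0$. By Lemma~\ref{SLOW}(b), the function
$t\mapsto\widehat{u_2}(t\omega)$ decays exponentially as $|t|\to\infty$. It is
the Fourier transform of a compactly supported function on $\R$. That function
is then real analytic, hence zero. So $\widehat{u_2}$ vanishes on the nonempty
open set $\Gamma\cap\{m\ne0\}$, and $u_2=0$.\qed

\section{Approximation of plane waves, and proof of
Theorem~\ref{T2}(a)}\label{s:up}

From now on $\Lambda\in\mathcal A_0$ satisfies (i). Grouping the products
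in~\eqref{m} by degree, we write $m=\sum_lm_l$, where the $m_l$ are positively
homogeneous of distinct degrees $d_l\ge0$. We discard those which vanish
identically on $\R^N$. By homogeneity, the branching in Lemma~\ref{BRANCH}
occurs at every large scale. This leads to the following estimate.

\begin{proposition}\label{OBS}
Let $K$ be compact, $\rho>0$, and let $n_1$ be as in Proposition~\ref{APR}.
There is $C$ such that, for all $v,\varphi\in\mathcal D(K)$, $\mu\ge1$ and
$|\xi|\le\mu$,
\[
|\widehat\varphi(\xi)|\le e^{C\mu}\|\Lambda v-\varphi\|_{C^{n_1}(K_\rho)}
+Ce^{-\mu}\|\varphi\|_{C^{n_1}(K_\rho)}.
\]
\end{proposition}

\begin{proof}
Take $\xi^0$, $\xi^1$ and the path of Lemma~\ref{BRANCH}, and let
$\widetilde m_l$ be the continuation of $m_l$ along this path. Fix $r>0$ so
small that the real balls $\overline{B_r(\xi^0)}$ and $\overline{B_r(\xi^1)}$
lie in $\Gamma$, and all the germs involved are holomorphic and bounded in
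$\B_{3r}(\xi^0)$ or $\B_{3r}(\xi^1)$. Let $\lambda:=\lambda_0\mu$ and
\[
G:=\sum_l\lambda^{d_l}m_l,\qquad\widetilde G:=\sum_l\lambda^{d_l}\widetilde m_l,
\]
so that $G(\zeta)=m(\lambda\zeta)$ for real $\zeta$. We fix $\lambda_0\ge1$ so
large that, for all $\mu\ge1$,
\begin{equation}\label{gap}
\lambda B_r(\xi^0)\cup\lambda B_r(\xi^1)\subset\Gamma_\mu
\qquad\text{and}\qquad\sup_{\B_r(\xi^1)}|\widetilde G-G|\ge c>0.
\end{equation}
The second condition can be met because some $\widetilde m_l-m_l$ is not zero,
and the nonzero term of highest degree dominates for large $\lambda$.

Given $L\ge1$, we normalize the pair $(v,\varphi)$ by
\[
\mathcal N:=\|v\|_{C^n}+\|\varphi\|_{C^0}
+e^{C_L\mu}\|\Lambda v-\varphi\|_{C^n(K_\rho)}=1.
\]
The entire functions $F(\zeta):=\widehat v(\lambda\zeta)$ and
$\Phi(\zeta):=\widehat\varphi(\lambda\zeta)$ are bounded by $e^{C\mu}$ on each
fixed bounded set. So are the continuations of $G$ on a fixed finite chain of
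balls along the path.

By Proposition~\ref{PIV}, $GF-\Phi$ is small in $B_r(\xi^0)$ and in
$B_r(\xi^1)$. Starting from $\xi^1$, we see that $GF-\Phi$ is small in
$\B_r(\xi^1)$. Starting from $\xi^0$ and moving along the chain, we see that
$\widetilde GF-\Phi$ is small there too. Hence $(\widetilde G-G)F$ is small in
$\B_r(\xi^1)$. By~\eqref{gap} so is $F$, and therefore so is $\Phi$. It follows
that $\Phi$ is small in $\overline{\B_1}$.

We now choose $L$ and undo the normalization. This gives
$|\widehat\varphi(\xi)|\le Ce^{-\mu}\mathcal N$ for $|\xi|\le\mu$. Finally,
by~\eqref{apr2},
$\|v\|_{C^n}\le C\|\Lambda v-\varphi\|_{C^{n_1}(K_\rho)}
+C\|\varphi\|_{C^{n_1}(K_\rho)}$.
\end{proof}

\begin{proposition}\label{WAVE}
Let $\Omega\Subset W$ be bounded open sets. For all $\mu\ge1$ and $|\xi|\le\mu$
there exists $u_\xi\in C_0^\infty(W)$ such that $\Lambda u_\xi=0$ in $\Omega$
and, for all $k\in\N$,
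\[
\|u_\xi-e^{i\xi\cdot z}\|_{C^k(\Omega)}\le C_ke^{-\mu/2},\qquad
\|u_\xi\|_{C^k}\le C_ke^{C\mu}.
\]
The constants do not depend on $\mu$ or $\xi$, and $C$ does not depend on $k$.
\end{proposition}

\begin{proof}
Let $K$, $\rho$ and $\phi$ be as in the proof of Proposition~\ref{SOLV}. On the
subspace of $C^\infty(\R^N)\times C^\infty(\R^N)$ formed by the pairs
$(\varphi-\Lambda^tv,\varphi)$ with $v,\varphi\in\mathcal D(K_\rho)$, consider
the linear functional with value $\widehat\varphi(-\xi)$. We bound it by
Proposition~\ref{OBS}, applied to $\Lambda^t$ and $K_\rho$, and extend it by the
Hahn--Banach theorem. We obtain distributions $U$ and $U'$ with
\[
|U(\psi)|\le e^{C\mu}\|\psi\|_{C^{n_1}(K_{2\rho})},\qquad
|U'(\psi)|\le Ce^{-\mu}\|\psi\|_{C^{n_1}(K_{2\rho})},
\]
such that, for all $v,\varphi\in\mathcal D(K_\rho)$,
\[
U(\Lambda^tv)=0\qquad\text{and}\qquad
U(\varphi)+U'(\varphi)=\int e^{i\xi\cdot y}\varphi(y)\,dy.
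\]
Let $u_\xi:=U*\phi_\xi\in\mathcal D(K_{3\rho})$. For $z\in K$ we take
$v=\varphi=\phi_\xi(z-\cdot)$, and we find $\Lambda u_\xi(z)=0$ and
$u_\xi(z)-e^{i\xi\cdot z}=-U'*\phi_\xi(z)$. The estimates follow, since
$\|\phi_\xi\|_{C^{n_1+k}}\le C_k\mu^{n_1+k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}(a)]
After a cutoff, we may assume that $f$ is periodic with respect to a large cube,
with $\|f\|_{C^{\ell+\sigma}}\le C$. Take $\chi\in C_0^\infty(B_1)$ equal to $1$
near the origin, and put $f_\mu:=\chi(D/\mu)f$. The kernel of $\chi(D)$ has
integral $1$, and its moments of positive order vanish. So Taylor's formula gives
the usual Jackson estimate $\|f-f_\mu\|_{C^\ell}\le C\mu^{-\sigma}$.

We have $f_\mu=\sum_{|\xi|\le\mu}c_\xi e^{i\xi\cdot z}$, with at most $C\mu^N$
terms and $|c_\xi|\le C$. Let $u:=\operatorname{Re}\sum c_\xi u_\xi$, with
$u_\xi$ as in Proposition~\ref{WAVE}. Then $u\in C_0^\infty(W)$, $\Lambda u=0$
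in $\Omega$, and
\[
\|u-f\|_{C^\ell(\Omega)}\le C\mu^{-\sigma}+C\mu^Ne^{-\mu/2}\le C'\mu^{-\sigma},
\qquad\|u\|_{C^k}\le C_ke^{C\mu}.
\]
We conclude by taking $\mu:=(C'/\epsilon)^{1/\sigma}$.
\end{proof}

\section{Optimality of the cost, and completion of the proofs}\label{s:low}

\subsection{Proof of Theorem~\ref{T2}(b)}

We test the equation against a Gaussian wave packet, as is customary in analytic
microlocal analysis. After a translation, $B_{2r}\subset\Omega$ for some $r>0$.
Choose a unit vector $\omega\in\Gamma$ at which the term $m_l$ of highest degree
does not vanish. For large $\mu$ we have $|m(\mu\omega)|\ge c$, and the functions
\[
\Theta_\mu(\zeta):=\frac{m(\mu(\omega+\zeta))}{m(\mu\omega)}
\]
satisfy $|\Theta_\mu(\zeta)|\le\jp\zeta^C$ on $\R^N$. They extend
holomorphically, with a uniform bound, to a fixed ball $\B_{2\gamma}$. Define
\[
v(z):=\Big(\frac\mu{4\pi}\Big)^{N/2}
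\frac{e^{i\mu\omega\cdot z-\mu|z|^2/4}}{m(\mu\omega)},\qquad G:=\Lambda v.
\]
Then $\widehat G(\mu(\omega+\zeta))=\Theta_\mu(\zeta)e^{-\mu|\zeta|^2}$, so that
\[
\partial^\beta G(z)=\frac{\mu^{N+|\beta|}e^{i\mu\omega\cdot z}}{(2\pi)^N}
\int_{\R^N}e^{\mu(iz\cdot\zeta-\zeta\cdot\zeta)}\,
(i\omega+i\zeta)^\beta\,\Theta_\mu(\zeta)\,d\zeta.
\]
We claim that
\begin{equation}\label{G}
|\partial^\beta G(z)|\le C_\beta\,\mu^{|\beta|+N/2}e^{-\mu y^2},\qquad
\text{where }y:=\tfrac12\min\{|z|,\gamma\}.
\end{equation}
Choose coordinates $(\zeta_1,\zeta')$ with $z\cdot\zeta=|z|\zeta_1$. For
$|\zeta'|\le\gamma$, replace the segment $[-\gamma,\gamma]$ of the
$\zeta_1$-axis with the other three sides of the rectangle
$[-\gamma,\gamma]+i[0,y]$. The real part of $iz\cdot\zeta-\zeta\cdot\zeta$ is at
most $-y^2-|\operatorname{Re}\zeta|^2$ on the top side, and at most
$-3\gamma^2/4$ on the vertical sides. On the rest of the contour it equals
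$-|\zeta|^2\le-\gamma^2/2-|\zeta|^2/2$. This gives~\eqref{G}.

Fix $\chi\in C_0^\infty(B_{2r})$ with $\chi=1$ in $B_r$, and set
\[
J(u):=\int\chi(z)\,G(-z)\,\partial_\omega^\ell u(z)\,dz.
\]
By~\eqref{G}, $|J(u)|\le C\|u\|_{C^\ell(\Omega)}$, uniformly in $\mu$.

Let $u\in C_0^\infty(\R^N)$ satisfy $\Lambda u=0$ in $\Omega$. Then
$u':=\partial_\omega^\ell u$ solves the same equation, and
$u'*G=(\Lambda u')*v$. Evaluating at the origin, we get
\[
J(u)=\int(1-\chi(z))\big(v(-z)\,\Lambda u'(z)-G(-z)\,u'(z)\big)\,dz.
\]
Every Schwartz seminorm of $(1-\chi)v(-\cdot)$ is $O(e^{-c\mu})$. By~\eqref{G},
so is every $C^k$ norm of $(1-\chi)G(-\cdot)$. Moving $\Lambda$ and
$\partial_\omega^\ell$ onto these functions, we obtain
\[
|J(u)|\le Ce^{-c\mu}\|u\|_{L^1(\R^N)}.
\]

Now let $f(z):=c_0\,\mu^{-\ell-\sigma}\cos(\mu\omega\cdot z)$, where $c_0>0$ is
fixed so that $\|f\|_{C^{\ell+\sigma}(\R^N)}\le1$ for all $\mu\ge1$. Then
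\[
J(f)=\frac{c_0\,\mu^{-\sigma}}{2(2\pi)^N}\sum_\pm(\pm i)^\ell
\int\widehat\chi(\xi)\,\widehat G(\xi\pm\mu\omega)\,d\xi.
\]
The functions $\widehat G$ are uniformly bounded. For each $\xi$ we have
$\widehat G(\xi+\mu\omega)\to1$ and $\widehat G(\xi-\mu\omega)\to0$ as
$\mu\to\infty$. By dominated convergence, $|J(f)|\ge c_0\mu^{-\sigma}/4$ for
large $\mu$. Thus every $u\in C_0^\infty(\R^N)$ satisfying~\eqref{approx} obeys
\[
\tfrac14c_0\,\mu^{-\sigma}\le C\epsilon+Ce^{-c\mu}\|u\|_{L^1(\R^N)}.
\]
For small $\epsilon$ we choose $\mu$ with $c_0\mu^{-\sigma}=8C\epsilon$. Then
$\|u\|_{L^1(\R^N)}\ge\epsilon\,e^{c\mu}\ge\exp(c'\epsilon^{-1/\sigma})$.\qed

\subsection{Proof of Corollary~\ref{COR}}

Recall that, for $t>a$ and $k=\lfloor\alpha\rfloor+1$,
\[
D^\alpha_{t,a}u(t)=\frac1{\boldsymbol\Gamma(k-\alpha)}
\int_a^t(t-\tau)^{k-\alpha-1}\,\partial^ku(\tau)\,d\tau,
\]
where $\boldsymbol\Gamma$ is Euler's function. On smooth functions with compact
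support in $\{t>a\}$, this is the multiplier with symbol $(i\tau)^\alpha$. The
hypersingular integral which defines $(-\Delta)^{s}$ in~\cite{CDV} has symbol
$|\eta|^{2s}$, up to a positive factor that we absorb into the coefficient.
Hence, on smooth functions with compact support in
$\{t_h>a_h\text{ for all }h\}$, the operator $\Lambda_a$ agrees in $B_1$ with
$\Lambda=m(D)\in\mathcal A_0$, where
\[
m(\xi,\eta,\tau)=\sum_k\mathfrak a_k(i\xi_k)^{r_k}
+\sum_j\mathfrak b_j|\eta_j|^{2s_j}+\sum_h\mathfrak c_h(i\tau_h)^{\alpha_h}.
\]
By~\eqref{CDVhyp}, one summand is not smooth and is not constant on any open
set, and the other summands do not depend on its variables. So (i) holds.

We extend $f$ and $g$ to $\R^N$, and choose $R'\in(1,R)$ with $R'<|a_h|$ for all
$h$. Theorems~\ref{T1} and~\ref{T2}(a), with $\Omega=B_1$ and $W=B_{R'}$, give
the existence of $u$ and the upper bound.

It remains to prove optimality. Take $f$ as in Theorem~\ref{T2}(b), and let
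$u\in C_0^\infty(B_R)$ satisfy $\Lambda_au=0$ in $B_1$ and
$\|u-f\|_{C^\ell(B_1)}\le\epsilon$. If $u$ is supported in
$\{t_h>a_h\text{ for all }h\}$, that theorem applies directly. In general, put
$w:=\Lambda u$. In $B_1$ we have
\[
w=(\Lambda-\Lambda_a)u=\sum_{a_h>-\infty}w_h,\qquad
w_h:=\frac{\mathfrak c_h}{\boldsymbol\Gamma(k_h-\alpha_h)}
\int_{-\infty}^{a_h}(t_h-\tau)^{k_h-\alpha_h-1}\,
\partial_{t_h}^{k_h}u\big|_{t_h=\tau}\,d\tau,
\]
with $k_h=\lfloor\alpha_h\rfloor+1$. We integrate by parts $k_h$ times. The
boundary terms are combinations of the powers $(t_h-a_h)^{l-\alpha_h}$,
$0\le l<k_h$, with coefficients independent of $t_h$. So they are annihilated by
the differential operator
\[
\mathcal E:=\prod_{a_h>-\infty}\ \prod_{l=0}^{k_h-1}
\big((t_h-a_h)\partial_{t_h}-l+\alpha_h\big),
\]
whose factors commute. The remaining integrals contain $u$ without derivatives.
Let $v$, $G$, $\chi$ and $J$ be as in the proof of Theorem~\ref{T2}(b), with
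$r=1/2$, where we now choose $\omega$ with all coordinates nonzero.

We shall modify the test function by an exponentially small amount, so that it
annihilates these boundary terms. Let
$\psi:=(-\partial_\omega)^\ell\big(\chi_1\,v(-\cdot)\big)$, where $\chi_1$ is a
cutoff equal to $1$ near the origin and supported in a cube
$(-r_1,r_1)^N\Subset B_r$. If $\beta(t_h)$ is holomorphic and bounded in a fixed
complex neighborhood of $[-r_1,r_1]$, then
\begin{equation}\label{mom}
\Big\|\int\beta(t_h)\,\psi\,dt_h\Big\|_{C^k}\le C_ke^{-c\mu}\sup|\beta|
\qquad\text{for every }k,
\end{equation}
the norm being taken in the other variables. Indeed, up to an exponentially small
error we may drop $\chi_1$ and integrate over $[-r_1,r_1]$. We then shift this
segment by a small fixed imaginary amount, in the direction in which
$e^{-i\mu\omega\cdot z}$ decays, as in the proof of~\eqref{G}.

For each $h$ with $a_h>-\infty$, choose functions
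$\beta_{h,l}\in C_0^\infty((-r_1,r_1))$ biorthogonal to the powers
$(t_h-a_h)^{l-\alpha_h}$, $0\le l<k_h$, and define
\[
\Pi_h\psi:=\psi-\sum_l\beta_{h,l}(t_h)\int(t_h-a_h)^{l-\alpha_h}\,\psi\,dt_h .
\]
These projections commute. The function $\psi_1:=\prod_h\Pi_h\psi$ is supported
in the cube and annihilates all the boundary terms. By~\eqref{mom},
$\psi-\psi_1$ is $O(e^{-c\mu})$ in every $C^k$, so~\eqref{mom} holds for $\psi_1$
too. Apply it to $\beta(t_h)=(t_h-\tau)^{-\alpha_h-1}$, with $\tau\le a_h$. This
gives $|\int w\,\psi_1|\le Ce^{-c\mu}\|u\|_{L^1(\R^N)}$. Moving $\Lambda$ onto
$\psi-\psi_1$ and onto $(-\partial_\omega)^\ell((1-\chi_1)v(-\cdot))$, we
conclude that
\[
|(\partial_\omega^\ell u*G)(0)|
=\Big|\int v(-z)\,\partial_\omega^\ell w(z)\,dz\Big|
\le Ce^{-c\mu}\|u\|_{L^1(\R^N)}.
\]
Together with~\eqref{G}, this yields $|J(u)|\le Ce^{-c\mu}\|u\|_{L^1(\R^N)}$,
which is the only consequence of the equation used in the proof of
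Theorem~\ref{T2}(b). Hence
$|B_R|\,\|u\|_{L^\infty(\R^N)}\ge\exp(c\,\epsilon^{-1/\sigma})$.\qed

\end{document}
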